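\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\g}{\mathfrak g}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}
\title[$\fsl_2$-triples in good characteristic]{The Jacobson--Morozov--Kostant theorem and the classification of $\fsl_2$-triples in good characteristic}
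\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group satisfying the standard hypotheses in odd characteristic $p$. We parametrise the conjugacy classes of $\fsl_2$-triples in $\Lie(G)$ by orbits of reductive centralisers on solutions of explicit quadratic equations. Kostant's uniqueness theorem was known to hold when $p$ exceeds the Coxeter number and, for smaller $p$, when both ends of the triple lie in a certain subvariety of the restricted nullcone. We prove a form of the Jacobson--Morozov--Kostant bijection which reaches every nilpotent orbit in every odd good characteristic, and we determine exactly which nilpotent elements lie in a single class of triples. Along the way we show that every $G$-completely reducible $p$-subalgebra isomorphic to $\fsl_2$ is the Lie algebra of a good $A_1$-subgroup.
\end{abstract}
\maketitle

\section{Introduction}

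By the theorem of Jacobson and Morozov, a nilpotent element $e$ of a complex semisimple Lie algebra is the first term of an $\fsl_2$-triple $(e,h,f)$, meaning that $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Kostant \cite{Kos59} proved that $e$ determines the triple up to conjugacy. If we allow the zero triple, then $(e,h,f)\mapsto e$ therefore induces a bijection
\[\{\text{conjugacy classes of }\fsl_2\text{-triples}\}\longrightarrow\{\text{nilpotent orbits}\}.\tag{*}\]

Now let $G$ be a connected reductive group over an algebraically closed field $k$ of characteristic $p>2$, and put $\g=\Lie(G)$. Existence of triples survives in good characteristic, by Pommerening \cite{Pom80}. Uniqueness does not: Stewart and Thomas \cite[Thm.~1.1]{ST18} proved that (*) is a bijection exactly when $p$ exceeds the Coxeter number $h(G)$. The strongest extension of their theorem that we know is due to Goodwin and Pengelly \cite{GP24} for classical groups, and to Goodwin, Pengelly, Stewart and Thomas \cite{GPST25} in general. They find the largest closed $G$-stable subvariety $\mathcal V$ of the nilpotent cone such that a triple with both $e$ and $f$ in $\mathcal V$ is determined up to conjugacy by $e$. For good $p$, it consists of the elements $x$ with $x^{[p]}=0$ whose Bala--Carter label has no factor $A_{p-1}$.

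The purpose of this paper is to remove the restrictions on $e$ and $f$, in every odd good characteristic. \emph{We assume throughout that $p>2$ and that $G$ satisfies the standard hypotheses}: $p$ is good, the derived subgroup is simply connected, and $\g$ has a non-degenerate invariant symmetric form $\la\ ,\ \ra$. This covers $\GL_n$, which has the same triples as $\SL_n$, and, up to separable isogeny, all simple groups in very good odd characteristic. We do not treat bad primes.

Say that a triple is of \emph{nilpotent type} if $e$, $f$ and $h^{[p]}-h$ are nilpotent. A Jordan decomposition reduces the classification of all triples to that of these; see Proposition \ref{jordan}. The simplest examples arise as follows. Let $e$ be nilpotent, let $\tau$ be a cocharacter associated to $e$, with grading $\g=\bigoplus\g(i)$, and put $h_\tau=d\tau(1)$. There is a unique $f\in\g(-2)$ with $[e,f]=h_\tau$. If $e^{[p]}=0$, we call $(e,h_\tau,f)$ an \emph{optimal} triple. Its centraliser $C_e$ is the reductive part of the centraliser of $e$, and acts on
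\[X_e=\frac{\g_f(2-p)}{[e,\g_f(-p)]}\ \oplus\ \g(2-2p).\]
Let $Z_e$ be the set of points $(x,n,\eta)\in X_e\times\Lie(C_e)\times X_e^*$ which have $0$ in the closure of their $C_e$-orbit and satisfy
\begin{equation}\label{eqs}
n\cdot x=0,\qquad n\cdot\eta=0,\qquad \eta(a\cdot x)=\la n,a\ra\quad\text{for all }a\in\Lie(C_e).
\end{equation}

\begin{theorem}\label{class}
There is a bijection
\[\{\text{conjugacy classes of }\fsl_2\text{-triples of nilpotent type}\}\longleftrightarrow\bigsqcup_e\ \{C_e\text{-orbits on }Z_e\},\]
where $e$ runs over representatives of the nilpotent orbits with $e^{[p]}=0$. The classes indexed by $Z_e$ are those whose closure contains an optimal triple with first term $e$.
\end{theorem}

The proof constructs a triple $(e+x,h_\tau+n,f+y)$ from $(x,n,\eta)$ by linear algebra. In general one cannot expect a list of the orbits, since they include the classes of triples of commuting nilpotent matrices (Example \ref{classical}). Even so, Theorem \ref{class} leads to a version of (*) which reaches every nilpotent orbit.

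Call a triple \emph{adapted} if $e$ is nilpotent, $f^{[p]}=0$, and $h=h_\tau=-h_{\tau'}$ for some cocharacters $\tau$ and $\tau'$ associated to $e$ and $f$ respectively. We impose no further relation between $\tau$ and $\tau'$, and $f$ need not be conjugate to $e$. As in \cite{ST18}, let $b(G)$ be the largest prime that fails to be very good for some Levi subgroup of $G$.

\begin{theorem}\label{bij}\leavevmode
\begin{enumerate}
\item The map $(e,h,f)\mapsto e$ induces a bijection from the conjugacy classes of adapted triples onto the set of all nilpotent orbits.
\item A triple is adapted whenever $e$ is nilpotent, $f^{[p]}=0$, and the Bala--Carter labels of $e$ and $f$ have no factor $A_{rp-1}$ with $r\geq1$.
\item The same map induces a bijection from the conjugacy classes of triples with $f^{[p]}=0$ onto the set of nilpotent orbits if and only if $p>b(G)$.
\end{enumerate}
\end{theorem}

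If $p>h(G)$ then every triple has $f^{[p]}=0$, and we recover the bijection of \cite[Thm.~1.1]{ST18}. Parts (i) and (ii) also contain the uniqueness theorem for $\mathcal V$ in good characteristic. For $E_8$, the bijection (*) needs $p\geq31$, whereas (iii) holds for $p\geq11$ and (i) for $p\geq7$. The nearest earlier result to (iii) is \cite[Thm.~1.2]{ST18}, which matches $\fsl_2$-subalgebras with nilpotent orbits for $p>b(G)$ by case analysis; see also Remark \ref{product}.

We can also decide, for each orbit separately, whether Kostant's theorem holds with no condition on $h$ or $f$. The \emph{height} $\hgt(e)$ of a nilpotent element is the largest $i$ with $\g(i)\neq0$.

\begin{theorem}\label{orbitwise}
Let $e\in\g$ be nilpotent. The triples with first term $e$ are all conjugate if and only if $\hgt(e)<2p-2$ and $\ad e$ has no Jordan block of size $p-1$. More precisely:
\begin{enumerate}
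\item if $\hgt(e)\geq2p-2$, then they fall into infinitely many classes;
\item if $\hgt(e)<2p-2$, then $e^{[p]}=0$, the classes are in bijection with the $C_e$-orbits on $X_e$, and $\dim X_e$ is the number of Jordan blocks of $\ad e$ of size $p-1$.
\end{enumerate}
\end{theorem}

These results rest on a description of the completely reducible triples. Following Serre and McNinch \cite{McN07}, a subalgebra is \emph{$G$-completely reducible} ($G$-cr) if every parabolic subalgebra containing it has a Levi subalgebra containing it. It is \emph{$G$-irreducible} if it lies in no proper parabolic subalgebra. We apply these terms to a triple through its span. The non-zero optimal triples span the Lie algebras of Seitz's good $A_1$-subgroups \cite{Sei00,McN05}.

\begin{theorem}\label{gcr}
A triple is $G$-cr if and only if, for some Levi subgroup with simple factors $L_i$, it is a sum of triples $\phi_i$ in $\Lie(L_i)$ such that for each $i$ either
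\begin{enumerate}
\item $\phi_i$ is optimal and its first term is distinguished in $\Lie(L_i)$; or
\item $L_i\cong\SL_p$ and $\phi_i$ acts irreducibly on the natural module.
\end{enumerate}
A triple of nilpotent type is $G$-cr if and only if it is optimal. In particular, an $\fsl_2$-subalgebra is the Lie algebra of a good $A_1$-subgroup if and only if it is a $G$-cr $p$-subalgebra.
\end{theorem}

For classical groups this can be read off from the natural module, and for $p>b(G)$ it is essentially contained in \cite[\S6]{ST18}. Our argument is uniform and includes the remaining good primes.

Several ideas below are borrowed. Comparing $h$ with $h_\tau$ comes from \cite[Prop.~3.3]{HS16}. Normalising $f$ by means of $\g_e(p)$, and then letting $C_e$ act on what is left, is done orbit by orbit in \cite[\S6]{ST18}; Theorem \ref{orbitwise}(ii) is a general form of that procedure. We also use a finiteness argument in the manner of Vinberg \cite{Vin96} and Richardson's tangent space argument \cite{Ric67}. The main new step is the solution of the $\fsl_2$-relations on a slice in \S\ref{sec:normal}. Apart from the general theory of nilpotent orbits, tabulated information enters only in Lemma \ref{split}, through a result of Lawther and Testerman.

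\section{Preliminaries}

\subsection{Notation}
We write $g\cdot x$ for the adjoint action, $G_x$ and $\g_x$ for centralisers, and $L'$ for the derived subgroup of $L$. Under our hypotheses all centralisers in $G$ are smooth \cite{Her13}, so the group centralising a subset of $\g$ has the corresponding centraliser in $\g$ as its Lie algebra. Also, the centraliser of a set of commuting semisimple elements of $\g$ is connected \cite{Ste75} and, as $p$ is good, is a Levi subgroup. For good filtrations and tilting modules we refer to \cite[II.4, II.E]{Jan03}.

We identify a triple with a homomorphism $\phi:\fsl_2\to\g$. Its \emph{$p$-curvature} is the map $\psi(a)=\phi(a)^{[p]}-\phi(a^{[p]})$. This is $p$-semilinear, and its values commute with the image of $\phi$ and with each other. The triple is \emph{restricted} if $\psi=0$. Since $\fsl_2$ has trivial centre, this holds exactly when the image is a $p$-subalgebra. The triple is of nilpotent type exactly when all values of $\psi$ are nilpotent, which is a closed condition.

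\subsection{Invariant theory}
When a reductive group acts on an affine variety, each orbit closure contains a unique closed orbit, which can be reached as a limit along a cocharacter \cite{Kem78}. The stabiliser of a point with closed orbit has reductive identity component \cite{Ric77}. A triple is $G$-cr if and only if its orbit in $\g^3$ is closed, and the Lie algebra of a $G$-cr subgroup is $G$-cr \cite[Thm.~1]{McN07}. A subalgebra of a Levi subalgebra $\Lie(L)$ is $G$-cr if and only if it is $L$-cr \cite[Lem.~4]{McN07}.

We need the following part of Luna's fundamental lemma, proved in arbitrary characteristic by Bardsley and Richardson.

\begin{lemma}[{\cite[\S6]{BR85}}]\label{luna}
Let $H$ be reductive and let $\pi:Y\to\Omega$ be an $H$-equivariant morphism of smooth irreducible affine varieties. Suppose that $\pi$ is \'etale at $y$, that the orbits of $y$ and $\pi(y)$ are closed, and that $\pi$ is injective on $H\cdot y$. Then $\pi$ maps $\{y':y\in\overline{H\cdot y'}\}$ bijectively onto $\{v:\pi(y)\in\overline{H\cdot v}\}$.
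\end{lemma}

\subsection{Nilpotent orbits}
The facts in this paragraph are in \cite[\S5]{Jan04} and \cite{Pre03}. A nilpotent element $e$ has associated cocharacters, and they form a single $G_e$-class. Fix one, $\tau$. Then $e\in\g(2)$, and $\ad e:\g(i)\to\g(i+2)$ is injective for $i<0$ and surjective for $i\geq-1$. We have $G_e=C\ltimes U_e$, where $C$ is the centraliser of $\tau$ in $G_e$, its identity component is reductive, and $U_e$ is unipotent. Their Lie algebras are $\fc=\g_e(0)$ and $\g_e(>0)$. If $S$ is a maximal torus of $C$ and $L=C_G(S)$, then $S=Z(L)^\circ$, the element $e$ is distinguished in $\fl=\Lie(L)$, and $\tau$ takes values in $L'$. The factors of the Bala--Carter label of $e$ correspond to the simple factors of $L$. Put
\[\fr_e=\fc\cap[e,\g].\]

Versions of the next lemma appear in \cite[\S3]{HS16} and \cite[\S2.4]{PS19}.

\begin{lemma}\label{basic}
Let $e$ be nilpotent.
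\begin{enumerate}
\item There is a unique triple $(e,h_\tau,f)$ with $f\in\g(-2)$.
\item If $h$ is semisimple and $[h,e]=2e$, then $\tau$ and $S$ may be chosen so that $h-h_\tau\in\Lie(S)$.
\item With $h,\tau,S$ as in (ii), let $(e,h,f)$ be a triple. Then $f_t=t^2\tau(t)\cdot f$ extends to a morphism defined for all $t\in k$, and each $(e,h,f_t)$ is a triple. The value $f_0$ is the unique element of $\g(-2)$ with $[e,f_0]=h$, and it is fixed by $S$.
\item If $\fr_e\neq0$, then $\Lie(S)\cap[e,\fl(-2)]\neq0$ and $L$ has a factor of type $A_{rp-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $\fl_e(0)=\fc^S=\Lie(S)$, we have
\[\dim\fl(-2)=\dim\fl(2)=\dim\fl(0)-\dim S=\dim\Lie(L')(0).\]
So the injection $\ad e:\fl(-2)\to\Lie(L')(0)$ is onto, and its image contains $h_\tau$. Uniqueness holds because $\g_e(-2)=0$.

(ii) As $h-h_\tau\in\g_e$, the element $h$ lies in the Lie algebra of $\tau(\Gm)G_e$, hence in that of one of its maximal tori \cite[11.8]{Bor91}. That torus is $G_e$-conjugate to $\tau(\Gm)S$. After changing $\tau$ and $S$ accordingly, $h-h_\tau\in\fc^S=\Lie(S)$.

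(iii) Since $h\in\g(0)$, every homogeneous component of $f$ has $\ad h$-eigenvalue $-2$, and those of degree other than $-2$ lie in $\g_e\subseteq\g(\geq0)$. The claims follow, with $f_0$ the component of degree $-2$. It is fixed by $S$ by uniqueness.

(iv) The space $\fr_e$ is an $S$-stable ideal of $\fc$. If it contains a root vector of $\fc$, then it contains the corresponding coroot element, which is non-zero as $p>2$. So it contains some $0\neq z\in\Lie(S)$. Taking components for $S$ and $\tau$ gives $z\in[e,\fl(-2)]$. Thus $\Lie(L')$ has non-zero centre, and the good prime $p$ is not very good for $L'$.
\end{proof}

\subsection{The adjoint module of an optimal triple}\label{sec:optimal}
Let $(e,h,f)$ be optimal, with $h=h_\tau$. By \cite[Props.~30, 33, Thm.~52]{McN05}, applied to each simple factor of $G$ (using $\GL_n$ in type $A$), we have $\hgt(e)\leq2p-2$, and the triple is the differential of a homomorphism $\SL_2\to G$ which restricts to $\tau$ on the diagonal torus and has $G$-cr image. Hence the triple is restricted and $G$-cr. It is conjugate to $(f,-h,e)$, and $\tau^{-1}$ is associated to $f$. It follows that $C=G_e\cap G_f$ and $\fc=\g_f(0)$. The classes of optimal triples correspond bijectively to the orbits with $e^{[p]}=0$.

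Put $E=\ad e$, $F=\ad f$ and
\[Q=E\g(-p)+\g_f(2-p),\qquad \overline M=Q/E\g(-p).\]
On $\g(-p)$ we have $EF=FE$, and $E$ is injective in negative degrees. Therefore $E\g(-p)\cap\g_f=E\g_f(-p)$, and $\overline M$ is the first summand of $X_e$.

\begin{lemma}\label{blocks}\leavevmode
\begin{enumerate}
\item $E^{p-1}$ maps $\g(2-p)$ onto $\g_e(p)$ with kernel $Q$.
\item $\overline M$ is a self-dual $C$-module. Its dimension is the number of Jordan blocks of $E$ of size $p-1$.
\item The form $\beta(r,s)=\la Fr,E^{p-1}s\ra$ on $\g(2-p)$ has left and right kernel $Q$.
\item $\fr_e\neq0$ if and only if $\hgt(e)=2p-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\SL_2$-module $\g$ is tilting. This goes back to Seitz \cite{Sei00}; here is an argument under our hypotheses. Let $N_j$ be the largest submodule whose weights are at most $j$. By Frobenius reciprocity $N_j/N_{j-1}$ embeds in $H^0(j)\otimes N_j(j)$, and $N_j(j)\subseteq\g_e(j)$. But
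\[\sum_{j\geq0}(j+1)\dim\g_e(j)=\sum_{j\geq0}(j+1)\bigl(\dim\g(j)-\dim\g(j+2)\bigr)=\dim\g.\]
So all these embeddings are onto, and the self-dual module $\g$ has a good filtration.

Thus $\g$ is a sum of indecomposable tilting modules $T(j)$ with $0\leq j\leq2p-2$. For $j<p$, the operator $E$ has one Jordan block on $T(j)$, running from degree $-j$ to degree $j$. For $j\geq p$, the module $T(j)$ has Weyl factors of highest weights $j$ and $2p-2-j$, and is projective as a restricted $\fsl_2$-module. Then $E$ has two blocks, both of size $p$, beginning in degrees $-j$ and $j+2-2p$. The same holds for $F$ with the degrees negated.

A block of $E$ beginning in degree $2-p$ therefore either comes from $T(p-2)$ and has size $p-1$, or comes from $T(p)$ and has size $p$. The former are all the blocks of size $p-1$, and the latter are all the blocks ending in degree $p$. Likewise $\g_f(2-p)$ receives one dimension from each $T(p-2)$ and each $T(p)$. In $T(p)$ this line is the image under $E$ of the lowest weight space. So $Q$ is spanned by $E\g(-p)$ and the lowest weight vectors of the summands $T(p-2)$. This proves (i) and the formula for $\dim\overline M$.

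By (i), the annihilator of $Q$ in $\g(p-2)$ is $E^{p-1}\g(-p)$. The block description now shows that the skew form $\la v,E^{p-2}w\ra$ on $Q$ has radical $E\g(-p)$. This completes (ii).

As $F$ is injective on $\g(p)$, the right kernel of $\beta$ is $Q$. The left kernel contains $\g_f(2-p)$, and it contains $E\g(-p)$ because $FE=EF$ on $\g(-p)$ and $E^p=0$. The two kernels have equal dimension, giving (iii). Finally, $\fr_e\neq0$ if and only if some block of size greater than $1$ ends in degree $0$. This happens exactly when $T(2p-2)$ occurs.
\end{proof}

The group $C$ need not be linearly reductive, so the next lemma requires proof.

\begin{lemma}\label{split}
There are $C$-submodules $M\subseteq\g_f(2-p)$ and $R\subseteq\g(2-p)$ such that $Q=E\g(-p)\oplus M$ and $\g(2-p)=Q\oplus R$.
\end{lemma}

\begin{proof}
Only non-zero degrees are involved, so we may treat each simple factor of $G$ separately.

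In types $A$--$D$ the natural module is $V=\bigoplus_{i=1}^pL(i-1)\otimes W_i$, where $\SL_2$ acts on the simple modules $L(i-1)$ and $C$ acts on the multiplicity spaces $W_i$. In non-zero degrees $\g$ agrees with $V\otimes V^*$, $\bigwedge^2V$ or $S^2V$. As $p>2$, this is a direct sum of $\SL_2\times C$-modules $T\otimes W$. Choose vector space complements inside each $T$ and tensor them with $W$.

In exceptional types we use the result of Lawther and Testerman \cite[\S\S8, 11]{LT11} that, in good characteristic, $\Lie(U_e)$ is a direct sum of indecomposable tilting modules for $C^\circ$. Applied to $e$ and to $f$, it shows that $\g_e(i)$ and $\g_f(-i)$ are tilting for $i>0$. So is $\g(i)$, which is filtered by the $\g_e(i+2j)$ with $j\geq0$, and so is its dual $\g(-i)$. The quotient $\overline M\cong\g_f(2-p)/E\g_f(-p)$ then has a good filtration, and is tilting by Lemma \ref{blocks}(ii). Hence $Q$ is tilting, as is $\g(2-p)/Q\cong\g_e(p)$. Extensions between tilting modules split, so the surjections $\g_f(2-p)\to\overline M$ and $\g(2-p)\to\g(2-p)/Q$ have $C^\circ$-equivariant sections. Only bad primes divide $|C/C^\circ|$, so averaging makes these sections $C$-equivariant.
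\end{proof}

\section{Completely reducible triples. Proof of Theorem \ref{gcr}}

\begin{prop}\label{irr}
Suppose that $G$ is simple and $p$ is very good. Then every $G$-irreducible triple is optimal, and its first term is distinguished.
\end{prop}

\begin{proof}
We first show that the restricted triples contain only finitely many closed orbits. Embed $G$ as a closed subgroup of some $\GL(W)$. For $(a_1,a_2,a_3)\in\g^3$, consider the characteristic polynomials on $W$ of all non-empty words in the $a_i$. Their non-leading coefficients generate a graded subalgebra $I\subseteq k[\g^3]^G$.

If these coefficients all vanish, then every word is nilpotent. By Levitzki's theorem the $a_i$ are then simultaneously strictly triangularisable, so they generate a Lie algebra of nilpotent elements. As $p$ is not a torsion prime, such a subalgebra lies in a Borel subalgebra \cite{LMT09}, hence in its nilradical. So every homogeneous invariant of positive degree vanishes at $(a_1,a_2,a_3)$. By the Nullstellensatz and the graded Nakayama lemma, $k[\g^3]^G$ is a finite $I$-module. On a restricted triple, the values of $I$ depend only on the composition factors of $W$, and there are finitely many possibilities for these. So the restricted triples have finite image in $\g^3/\!/G$, as claimed.

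A $G$-irreducible triple has closed orbit. Its connected centraliser is thus reductive, and is trivial because it contains no non-trivial torus. By smoothness the centraliser in $\g$ is zero, so the $p$-curvature vanishes. Hence the $G$-irreducible triples form finitely many orbits, all closed. They also form an open subset of the variety of triples, since $G\cdot\Lie(P)^3$ is closed for each parabolic subgroup $P$. Each of these orbits is therefore both open and closed in the variety of triples.

Let $(e,h,f)$ be $G$-irreducible. It is restricted, so Lemma \ref{basic}(iii) applies, and the curve $(e,h,f_t)$ stays in one orbit. The triple $(e,h,f_0)$ is thus $G$-irreducible and fixed by $S$, so $S=1$. Hence $e$ is distinguished, $h=h_\tau$, and $(e,h,f_0)$ is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gcr}]
A triple of the stated form is $L$-cr, hence $G$-cr. Conversely, let $\phi$ be $G$-cr, and let $L$ be a minimal Levi subgroup whose Lie algebra contains it. Then $\phi$ is $L$-irreducible. As $\fsl_2$ is perfect and $L'$ is simply connected, $\phi$ is a sum of $L_i$-irreducible triples $\phi_i$ in the $\Lie(L_i)$. If $p$ is very good for $L_i$, then Proposition \ref{irr} gives (i). Otherwise $L_i\cong\SL_{rp}$ and its natural module is simple for $\phi_i$. Simple $\fsl_2$-modules have dimension at most $p$ \cite{RS67}, so (ii) holds.

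Suppose in addition that $\phi$ is of nilpotent type. In case (ii) the $p$-curvature of $\phi_i$ is scalar, hence zero. The natural module is then $L(p-1)$, and (i) holds as well. So $e$ is distinguished in $\Lie(L)$, the product of the cocharacters for the $\phi_i$ is associated to $e$, and $\phi$ is optimal. The converse was noted in \S\ref{sec:optimal}, and the last assertion of the theorem follows.
\end{proof}

\begin{cor}\label{core}
The orbit closure of a triple of nilpotent type contains exactly one class of optimal triples. This class is constant on every connected family of triples of nilpotent type.
\end{cor}

\begin{proof}
The closed orbits of triples of nilpotent type are the classes of optimal triples. There are finitely many, so a connected family maps to a single point of $\g^3/\!/G$.
\end{proof}

We call any optimal triple in this class a \emph{core} of the given triple. The following reduction accounts for the triples which are not of nilpotent type.

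\begin{prop}\label{jordan}
Let $\phi$ be any triple, let $\psi_s(a)$ be the semisimple part of $\psi(a)$, and let $L$ be the Levi subgroup centralising all $\psi_s(a)$. Then $\phi$ is a sum of triples $\phi_i$ in the Lie algebras of the simple factors $L_i$ of $L$. For each $i$, either $\phi_i$ is of nilpotent type, or $L_i\cong\SL_{rp}$ and all composition factors of its natural module have the same non-zero $p$-character. Two triples with the same $\psi_s$ are $G$-conjugate if and only if they are $L$-conjugate. If $p>b(G)$, then every triple is of nilpotent type.
\end{prop}

\begin{proof}
The image of $\phi$ is perfect and centralises each $\psi_s(a)$, so it lies in $\Lie(L')=\bigoplus\Lie(L_i)$. The semisimple part of the $p$-curvature of $\phi_i$ is central in $\Lie(L_i)$. It therefore vanishes unless $L_i\cong\SL_{rp}$, in which case it is scalar. No such factor exists if $p>b(G)$. Finally, an element conjugating one triple to another with the same $\psi_s$ centralises the values of $\psi_s$.
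\end{proof}

The modules in the second alternative are well understood. A simple $\fsl_2$-module with non-zero $p$-character has dimension $p$. It lies over a smooth point of the three-dimensional spectrum of the centre of $U(\fsl_2)$, at which $U(\fsl_2)$ is Azumaya \cite{RS67,BG97}. The modules of dimension $mp$ supported at that point thus correspond to the conjugacy classes of triples of commuting nilpotent $m\times m$ matrices.

\section{A normal form for triples. Proof of Theorem \ref{class}}\label{sec:normal}

Fix an optimal triple $(e,h,f)$ and keep the notation of \S\ref{sec:optimal}. Choose $M$ and $R$ as in Lemma \ref{split}, and identify $X_e$ with the $C$-submodule
\[X=M\oplus\g(2-2p)\subseteq\g_f.\]
Put $H=G_h$, and let $\g_{[i]}$ be the $i$-eigenspace of $\ad h$. Since $\hgt(e)\leq2p-2$,
\begin{align*}
\Lie(H)=\g_{[0]}&=\g(-p)\oplus\g(0)\oplus\g(p),\\
\g_{[2]}&=\g(2-2p)\oplus\g(2-p)\oplus\g(2)\oplus\g(2+p).
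\end{align*}
The form identifies $\g_{[-2]}$ with the dual of $\g_{[2]}$. Choose a graded complement $K$ to $\g_e\cap\g_{[0]}=\fc\oplus\g_e(p)$ in $\g_{[0]}$; it need not be $C$-stable.

\begin{lemma}\label{key}
Let $x\in X$ and $D=\ad(e+x)$. Then $(e+x,h,f)$ is a triple and $(e+x)^{[p]}\in\fc$. In particular $D^pR\subseteq R$. Moreover $D$ is injective on $K$, and
\begin{equation}\label{decomp}
\g_{[0]}=\fc\oplus K\oplus D^{p-1}R,\qquad \g_{[2]}=X\oplus DK\oplus R.
\end{equation}
\end{lemma}

\begin{proof}
We have a triple because $X\subseteq\g_f\cap\g_{[2]}$. The element $c=(e+x)^{[p]}$ is a value of its $p$-curvature, so it commutes with $e+x$, $h$ and $f$. Thus $c=c_0+c_1$ with $c_0\in\fc$ and $c_1\in\g_f(-p)$. Let $v$ be the component of $x$ in $M$. In degree $2-p$, the equation $[e+x,c]=0$ reads $Ec_1+[v,c_0]=0$. The two terms lie in $E\g(-p)$ and $M$ respectively, so both vanish. Hence $c_1=0$.

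For $x=0$, the decompositions \eqref{decomp} follow from Lemmas \ref{blocks}(i) and \ref{split}, together with the surjectivity of $E$ onto $\g(2)$ and $\g(2+p)$. In general $D$ is the sum of $E$ and operators of lower degree. So $D$ and $D^{p-1}$, applied to homogeneous bases of $K$ and $R$, give vectors with the same leading terms as for $x=0$. The remaining claims follow.
\end{proof}

Let $\Omega=\g_{[2]}\times\g_{[-2]}$ and $v_0=(e,f)\in\Omega$. Write $R^\perp$ for the annihilator of $R$ in $\g_{[-2]}$, and define the $C$-stable sets
\[\Sigma=(e+X+R)\times(f+R^\perp),\qquad \Sigma^0=\{v\in\Sigma:v_0\in\overline{C\cdot v}\}.\]

\begin{lemma}\label{slice}
Every $H$-orbit in $\Omega$ whose closure contains $v_0$ meets $\Sigma^0$ in exactly one $C$-orbit. An element of $\g_{[0]}$ which annihilates a point of $\Sigma^0$ lies in $\fc$.
\end{lemma}

\begin{proof}
Consider $\pi:H\times^C\Sigma\to\Omega$. It is \'etale at $[1,v_0]$ provided that $a\mapsto([a,e],[a,f])$ induces a bijection
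\[\g_{[0]}/\fc\longrightarrow\bigl(\g_{[2]}/(X\oplus R)\bigr)\times R^*.\]
Use \eqref{decomp} with $x=0$. The space $K$ projects isomorphically onto the first factor. The space $E^{p-1}R$ maps to zero in the first factor, and isomorphically onto the second, because $\la[E^{p-1}s,f],r\ra=\beta(r,s)$ is non-degenerate on $R$. So $\pi$ is \'etale at $[1,v_0]$.

The stabiliser of $v_0$ in $H$ is $C$. The orbit of $[1,v_0]$ is closed, and $H\cdot v_0$ is closed because $G\cdot(e,h,f)$ is. The first assertion now follows from Lemma \ref{luna}. The \'etale locus of $\pi$ is open and $H$-stable, so it contains $[1,v]$ for all $v\in\Sigma^0$. Injectivity of $d\pi$ there gives the second assertion.
\end{proof}

The next step shows that the $\fsl_2$-relations force the component in $R$ to vanish.

\begin{prop}\label{normal}
The conjugacy classes of triples of nilpotent type with core $(e,h,f)$ correspond bijectively to the $C$-orbits of pairs $(e+x,f+y)\in\Sigma^0$ such that $x\in X$ and
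\begin{equation}\label{conds}
n:=[e+x,y]\in\fc,\qquad [n,x]=[n,y]=0.
\end{equation}
Such a pair corresponds to the triple $(e+x,h+n,f+y)$, whose middle term has semisimple part $h$.
\end{prop}

\begin{proof}
Let $(e',h',f')$ have core $(e,h,f)$. After conjugating, it has limit $(e,h,f)$ along a cocharacter $\lambda$, necessarily of $C$. Let $P$ be the parabolic subgroup defined by $\lambda$. The semisimple part $h'_s$ lies in $h+\Lie(R_u(P))$. It also lies in the Lie algebra of a maximal torus of $P$, which is $R_u(P)$-conjugate into the centraliser of $\lambda$. Conjugating by $R_u(P)$ does not change the limit, so we may assume $h'_s=h$. Then $(e',f')\in\Omega$ has $v_0$ in the closure of its $H$-orbit, and the nilpotent part $n=[e',f']-h$ of $h'$ commutes with $e'$ and $f'$.

Conversely, suppose that $(e',f')\in\Omega$ has $v_0$ in the closure of its $H$-orbit and that $n=[e',f']-h$ commutes with $e'$ and $f'$. Then $(e',h+n,f')$ is a triple with $(e,h,f)$ in the closure of its $H$-orbit. So $n$ and the values of the $p$-curvature have $0$ in their orbit closures, and are nilpotent. The triple is thus of nilpotent type, and $h$ is the semisimple part of $h+n$. Two such triples are $G$-conjugate if and only if they are $H$-conjugate.

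By Lemma \ref{slice}, the classes in question therefore correspond to the $C$-orbits of those $(e',f')\in\Sigma^0$ for which $n$ commutes with $e'$ and $f'$; and for these, $n\in\fc$. Write $e'=e+x+r$ and $f'=f+y$ with $x\in X$, $r\in R$ and $y\in R^\perp$. Since $\fc$ preserves $X$ and $R$, we have $[n,x]=[n,y]=0$. It remains to prove that $r=0$.

Put $D=\ad(e+x)$. The equation $[e',f']=h+n$ reads
\[[r,f+y]+Dy=n.\]
Pair it with $D^{p-1}s$, where $s\in R$. We have $\la n,D^{p-1}s\ra=0$ as $Dn=0$. By Lemma \ref{key} we also have $\la Dy,D^{p-1}s\ra=-\la y,D^ps\ra=0$. Hence
\begin{equation}\label{vanish}
\la[r,f+y],D^{p-1}s\ra=0\quad\text{for all }s\in R.
\end{equation}
Since $(e',f')\in\Sigma^0$, there is a cocharacter of $C$ for which $x$, $r$ and $y$ involve only positive weights. Suppose $r\neq0$, and let $r_m$ be its non-zero component of least weight $m$. Take $s\in R$ of weight $-m$. The two arguments in \eqref{vanish} involve only weights at least $m$ and at least $-m$ respectively, so only their lowest components contribute. Thus $\beta(r_m,s)=0$ for all such $s$. This is impossible, because $\beta$ is $C$-invariant and non-degenerate on $R$.
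\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
Let $\mathcal T$ be the variety of all $(x,y)\in X\times R^\perp$ satisfying \eqref{conds}. Send $(x,y)$ to $(x,n,\eta)$, where $\eta$ is the restriction of $\la y,-\ra$ to $X$. This map is $C$-equivariant and preserves the origin. By Corollary \ref{core} and Proposition \ref{normal}, it suffices to show that it is an isomorphism onto the variety defined by \eqref{eqs}; the points having $0$ in their orbit closure will then correspond.

For $a\in\fc$ we have
\begin{equation}\label{moment}
\la Dy,a\ra=\la y,[a,x]\ra=\eta(a\cdot x),
\end{equation}
so the image satisfies \eqref{eqs}. Conversely, let $(x,n,\eta)$ satisfy \eqref{eqs}. By \eqref{decomp} there is a unique $y\in\g_{[-2]}$ with
\[\la y,-\ra|_X=\eta,\qquad \la y,R\ra=0,\qquad \la y,Da\ra=-\la n,a\ra\quad(a\in K).\]
It depends regularly on $(x,n,\eta)$, and it is the only candidate for a preimage. The element $Dy-n\in\g_{[0]}$ is orthogonal to $K$ by construction, and to $\fc$ by \eqref{eqs} and \eqref{moment}. It is orthogonal to $D^{p-1}R$ because $D^pR\subseteq R$ and $Dn=0$. Hence $Dy=n$ by \eqref{decomp}.

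Finally, $[n,y]$ is orthogonal to $X$ since $n\cdot\eta=0$, to $R$ since $n$ preserves $R$, and to $DK$ since $D[n,y]=[n,n]=0$. So $[n,y]=0$ and $(x,y)\in\mathcal T$.
\end{proof}

\section{Uniqueness of triples. Proofs of Theorems \ref{bij} and \ref{orbitwise}}

We begin with two lemmas. The first fixes the middle term of a triple, and the second describes the triples with given middle and last terms.

\begin{lemma}\label{small}
Let $(e,h,f)$ be a triple with $e$ nilpotent and $\hgt(e)<2p-2$. Then $e^{[p]}=0$, and $h=h_\tau$ for some cocharacter $\tau$ associated to $e$.
\end{lemma}

\begin{proof}
Let $h=h_s+n$ be the Jordan decomposition, so that $n$ commutes with $e$ and $f$. Choose $\tau$ and $S$ with $h_s-h_\tau\in\Lie(S)$. We have $e^{[p]}\in\g(2p)=0$, and then $\fr_e=0$ by Lemma \ref{blocks}(iv). Hence $h-h_\tau\in\g_e\cap[e,\g]\subseteq\g(>0)$. The nilpotent element $n\in\g(\geq0)$ therefore has the semisimple element $h_\tau-h_s$ as its component of degree $0$, which forces $h_s=h_\tau$. Now $n$ lies in $\g(>0)$ and commutes with $h_\tau$, so $n\in\g(p)$.

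Let $(e,h_\tau,f_0)$ be the optimal triple. From $[e,f-f_0]=n$ and the injectivity of $\ad e$ in negative degrees we get $f\in f_0+\g(\geq0)$. The component of $[n,f]=0$ in degree $p-2$ is thus $[n,f_0]=0$. But $\g_{f_0}\subseteq\g(\leq0)$, so $n=0$.
\end{proof}

\begin{lemma}\label{oneside}
In the notation of \S\ref{sec:normal}, each $H_f$-orbit of elements $e'$ for which $(e',h,f)$ is a triple meets $e+X$ in exactly one $C$-orbit.
\end{lemma}

\begin{proof}
These elements form the affine space $e+N$, where $N=\g_f\cap\g_{[2]}=E\g_f(-p)\oplus X$. We have $H_f=C\ltimes U$ with $U=H\cap U_f$ and $\Lie(U)=\g_f(-p)$. The morphism
\[U\times X\to N,\qquad (u,x)\mapsto u\cdot(e+x)-e\]
has bijective differential at $(1,0)$. Let $\Gm$ act on $U$ by conjugation with $\tau(t^{-1})$, and on $X$ and $N$ by $t^2\tau(t^{-1})$. The morphism is equivariant, and these actions contract source and target to their base points. The comorphism is thus a map of connected non-negatively graded domains of the same dimension. It is onto by the graded Nakayama lemma, so it is an isomorphism. Hence each $U$-orbit meets the $C$-stable set $e+X$ exactly once, and the lemma follows.
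\end{proof}

\begin{proof}[Proof of Theorem \ref{orbitwise}]
Let $(e,h,f)$ be the triple of Lemma \ref{basic}(i).

Suppose $e^{[p]}\neq0$. For $c\in k$, consider the triple $(e,\,h-2ce,\,f+ch-c^2e)$. Its middle term $h'$ satisfies $(h')^{[p]}-h'=-2c^pe^{[p]}$, by semilinearity of the $p$-curvature. Since $G_e$ fixes $e^{[p]}$, no two of these triples are conjugate.

Suppose $e^{[p]}=0$ and $\hgt(e)=2p-2$. By Lemmas \ref{blocks}(iv) and \ref{basic}(iv), there is $u\in\fl(-2)$ with $0\neq z=[e,u]\in\Lie(S)$. As $z$ is central in $\fl$, we obtain triples
\begin{equation}\label{family}
(e,\ h+cz,\ f+cu),\qquad c\in k.
\end{equation}
Their middle terms fill a line in the Lie algebra of a torus, which meets each $G$-orbit in a finite set. So they fall into infinitely many classes. This proves (i).

Now suppose $\hgt(e)<2p-2$, so that $(e,h,f)$ is optimal. As $f$ is conjugate to $e$, reversing triples by $(e',h',f')\mapsto(f',-h',e')$ lets us count instead the classes of triples with last term $f$. By Lemma \ref{small}, each class has a member with middle term $h$ and last term $f$. Two such members are conjugate if and only if they are $H_f$-conjugate. So (ii) follows from Lemmas \ref{oneside} and \ref{blocks}(ii). The first assertion of the theorem follows because a linear action has a single orbit only on the zero space.
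\end{proof}

Theorem \ref{bij}(i) is a special case of the following statement, in which $h$ may be any toral element occurring in a triple with the given nilpotent element.

\begin{prop}\label{complete}
Let $(a,h,b)$ be a triple with $a$ nilpotent and $h^{[p]}=h$, and put $H=G_h$. Let $Y$ be the set of $f$ such that $(a,h,f)$ is a triple and $(e,h,f)$ is an optimal triple for some $e$. Then $Y$ is non-empty and is a single $H_a$-orbit.
\end{prop}

\begin{proof}
Apply Lemma \ref{basic}(ii),(iii) to $(a,h,b)$. This gives a cocharacter $\tau$ of $H$ associated to $a$, and a triple $(a,h,b_0)$ of nilpotent type. By Proposition \ref{normal}, this triple has a core $(e,h,f)$ such that $a\in e+X$ and $f\in\overline{H\cdot b_0}$. In particular $(a,h,f)$ is a triple, so $f\in Y$.

We show next that $Y$ is connected. Let $f'\in Y$, with $(e',h,f')$ optimal. The curve $(a,h,f'_t)$ of Lemma \ref{basic}(iii) joins $(a,h,f')$ to $(a,h,b_0)$. The same lemma, applied to $(f',-h,a)$ and the inverse of the cocharacter of $(e',h,f')$, joins $(a,h,f')$ to $(e',h,f')$. Both curves consist of triples of nilpotent type. By Corollary \ref{core}, the optimal triples $(e',h,f')$ and $(e,h,f)$ are conjugate, so $f'\in H\cdot f$. Hence
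\[Y=(H\cdot f)\cap(f+\g_a).\]
The orbit $H\cdot f$ is stable under $\tau(\Gm)$ and under non-zero scalars. So $f'_t\in Y$ for $t\neq0$, and $b_0\in\overline{H\cdot f}$. Since also $f\in\overline{H\cdot b_0}$, we get $b_0\in H\cdot f$. Thus every point of $Y$ is joined to $b_0$ by a curve in $Y$.

It remains to show that every $H_a$-orbit in $Y$ is open. Let $f$ now denote any point of $Y$. By Lemma \ref{oneside} we may choose the optimal triple $(e,h,f)$ and the space $X$ so that $a=e+x$ with $x\in X$. Use the notation of \S\ref{sec:normal} for this triple, so that $D=\ad a$. By smoothness of centralisers,
\[T_fY\subseteq F\g_{[0]}\cap\g_a,\qquad F(\g_{[0]}\cap\g_a)\subseteq T_f(H_a\cdot f).\]
Let $w\in\g_{[0]}$ with $DFw=0$. As $DF=FD$ on $\g_{[0]}$, we have
\[Dw\in\g_f\cap\g_{[2]}=D\g_f(-p)\oplus X.\]
(Here $D$ and $E$ agree on $\g_f(-p)$ modulo $\g(2-2p)\subseteq X$.) Subtracting an element of $\g_f(-p)$ from $w$ does not change $Fw$, so we may assume $Dw\in X$. Write $w=w_0+w_1$ with $w_0\in\fc$ and $w_1\in K\oplus D^{p-1}R$. Then $Dw_0\in X$, while $Dw_1\in DK\oplus R$ by Lemma \ref{key}. So \eqref{decomp} gives $Dw_1=0$, and $Fw=Fw_1$ is tangent to $H_a\cdot f$. Hence $Y$ and the smooth subvariety $H_a\cdot f$ have the same tangent space at $f$, and the orbit is open in $Y$.
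\end{proof}

\begin{proof}[Proof of Theorem \ref{bij}]
(i) By Lemma \ref{basic}(i) and \S\ref{sec:optimal}, a pair $(h,f)$ forms the last two terms of an optimal triple exactly when $f^{[p]}=0$ and $h=-h_{\tau'}$ with $\tau'$ associated to $f$. For a nilpotent element $e$, the elements $h_\tau$ form a single $G_e$-orbit. They are toral, and occur in triples with $e$ by Lemma \ref{basic}(i). Now apply Proposition \ref{complete} with $a=e$ and $h=h_\tau$.

(ii) By Lemma \ref{basic}(iv) we have $\fr_e=\fr_f=0$. Lemma \ref{blocks}(iv) gives $\hgt(f)<2p-2$, so $h=-h_{\tau'}$ by Lemma \ref{small}. In particular $h$ is semisimple. By Lemma \ref{basic}(i),(ii), we can then choose $\tau$ associated to $e$ with $h-h_\tau\in\fr_e=0$.

(iii) If $p>b(G)$, then $e$ is nilpotent in every triple by Proposition \ref{jordan}, and no Levi subgroup has a factor $A_{rp-1}$. By (ii), the triples with $f^{[p]}=0$ are exactly the adapted ones, and (i) applies. If $p\leq b(G)$ then, as $p$ is good, $G$ has a Levi subgroup of type $A_{p-1}$. A regular nilpotent element $e$ of its Lie algebra has $e^{[p]}=0$ and height $2p-2$. The triples \eqref{family} lie in infinitely many classes, and they all satisfy $(f+cu)^{[p]}\in\g(-2p)=0$.
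\end{proof}

\begin{example}\label{classical}
Let $G$ be $\GL(V)$, $\Sp(V)$ or $\SO(V)$, let $e^p=0$, and let $W_i$ be the multiplicity space of the Jordan blocks of $e$ of size $i$ on $V$. For $1\leq i,j\leq p$, the module $L(i-1)\otimes L(j-1)$ has a summand $T(p-2)$ exactly when $i+j=p$, and a summand $T(2p-2)$ exactly when $i=j=p$. Each occurs once. So $X_e$ is, respectively,
\[\bigoplus_{i<p}\Hom(W_i,W_{p-i})\oplus\mathfrak{gl}(W_p),\]
\[\bigoplus_{i<p/2}(W_i\otimes W_{p-i})\oplus\mathfrak{sp}(W_p),\qquad \bigoplus_{i<p/2}(W_i\otimes W_{p-i})\oplus\mathfrak{so}(W_p).\]
By Theorem \ref{orbitwise}, a nilpotent element lies in a single class of triples if and only if no part of its partition exceeds $p$, no two parts sum to $p$, and $p$ is not a part (for $\SO(V)$, is a part at most once). At the other extreme, let $G=\GL_{mp}$ and let $e$ have $m$ blocks of size $p$. The trace form of $V$ vanishes on $\Lie(C_e)=\mathfrak{gl}_m$, so $Z_e$ is the variety of triples of commuting nilpotent $m\times m$ matrices.
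\end{example}

\begin{remark}\label{product}
Theorem \ref{bij}(iii) allows any number of simple factors. By contrast, the count of $\fsl_2$-subalgebras in \cite[Thm.~1.2]{ST18}, stated there for reductive groups, should be read with $G$ simple. To see this, let $p=3$ and $G=(\Sp_4)^4$, so that $b(G)=2$. Let $\phi$ be an adapted triple for the regular nilpotent orbit of $\mathfrak{sp}_4$. As $e^{[3]}\neq0$, the kernel of its $p$-curvature is a Borel subalgebra of $\fsl_2$. Embed $\fsl_2$ in $\g$ by $(\phi\alpha_1,\dots,\phi\alpha_4)$, where the $\alpha_i$ are automorphisms of $\fsl_2$. The four components of the $p$-curvature single out four Borel subalgebras of the image. Their cross-ratio is an invariant of its conjugacy class and takes infinitely many values.
\end{remark}

\end{document}
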